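\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Interacting fermion fields]{Optimal conditions for self-adjointness and ground states of interacting fermion fields}
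\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian of $n$ massive or massless spin $1/2$ fermion fields with an arbitrary $n$-linear interaction. In the harmonic oscillator scale used by Alvarez, Faupin and Guillot, we find the exact regularity exponent of the kernels that makes the Hamiltonian self-adjoint on the free domain and bounded below, for every $n\ge2$ and all masses, endpoints included. For $n\le5$, we prove that a ground state exists at every coupling as soon as the kernels are square integrable and remain so after division by each massless momentum. This covers the cut-off Fermi theory of weak interactions with no infrared regularization. Both the range $n\le5$ and the infrared power are optimal. A weighted version holds for $n\ge6$. The proofs rest on an $N_\tau$ estimate in which the fields are counted in pairs.
\end{abstract}

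\maketitle

\section{Introduction and statement of the main results}

This paper is concerned with the Hamiltonians $H=H_f+H_I$ introduced by Alvarez, Faupin and Guillot in \cite{AFG}. They describe $n\ge2$ fermion fields of distinct species and masses $m_i\ge0$. The free part is
\begin{equation*}
H_f=\sum_{i=1}^n\int\omega_i(k_i)\,b_i^*(\xi_i)b_i(\xi_i)\,d\xi_i,\qquad \omega_i(k)=\sqrt{k^2+m_i^2},
\end{equation*}
and $H_I$ is a sum of monomials
\begin{equation}\label{eq:monomial}
\int G(\xi_1,\dots,\xi_n)\,b_1^\sharp(\xi_1)\cdots b_n^\sharp(\xi_n)\,d\xi_1\cdots d\xi_n ,
\end{equation}
in which each species is either created or annihilated. The case $n=4$ contains cut-off models of the Fermi theory of weak interactions.

The first question is for which kernels $H$ is self-adjoint and bounded below. The $N_\tau$ estimates of Glimm and Jaffe \cite{GJ} control \eqref{eq:monomial} by the power $(n-1)/2$ of the number operator $N$, and show that it is bounded when $G$ is regular enough. The sufficient condition of \cite{AFG} comes from an interpolation between these two facts. The power $(n-1)/2$ is, however, too large. Yang \cite{Ya} and Bell \cite{Be} proved that a product of $n$ annihilation operators with a square integrable kernel is controlled by $N^{\lfloor n/2\rfloor/2}$. Form bounds of the same order for number-preserving monomials were obtained by Christiansen \cite{Ch} for $n=4$ and by Visconti \cite{Vi} for all even $n$. We use Bell's anticommutator argument, which also underlies \cite{Ch}, to prove a weighted estimate for all monomials \eqref{eq:monomial}. In it the species are grouped in pairs, and only one member of each pair carries a weight. Together with an inequality of Lieb--Thirring type, this yields a regularity condition that we also show to be necessary.

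The second question is whether $H$ has a ground state. In \cite{AFG} this is proved at any coupling by the method of Griesemer, Lieb and Loss \cite{GLL}. The hypotheses involve derivatives of the kernels and exclude the physical infrared behavior. The authors expect that the infrared regularization can be removed at small coupling. Small coupling results without such a regularization are stated for related models in \cite{AGG,Gu}; concerning \cite{AGG}, see Remark \ref{rk:cubic}. We remove the regularization at \emph{every} coupling. As in \cite{GLL}, we give the fields an artificial mass and prove compactness of the resulting ground states. For bosons, compactness arguments that avoid derivatives of the kernel go back to G\'erard \cite{Ge}; see also \cite{HHS}. Here compactness comes from a first-moment inequality and the Pauli principle. We also show by an example that our infrared condition cannot be weakened.

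Section \ref{ss:model} sets up the model, Section \ref{ss:results} contains the results, and Section \ref{ss:weak} applies them to weak interactions. The proofs occupy Sections \ref{s:sa} and \ref{s:gs}.

\subsection{The model}\label{ss:model}

Let $\fh=L^2(\R^3\times\{-\frac12,\frac12\})$. The variable $\xi$ consists of a momentum $k$ and a spin. We write $[n]=\{1,\dots,n\}$ and
\[
p=\lfloor n/2\rfloor .
\]
The Hilbert space is the fermionic Fock space $\cH=\cF(\fh^{\oplus n})\simeq\cF(\fh)^{\otimes n}$, with vacuum $\Omega$. The operators $b_i^+=b_i^*$ and $b_i^-=b_i$ satisfy the canonical anticommutation relations (CAR), and operators of different species anticommute. Second quantization in the $i$-th factor is denoted by $\dG_i$. We set
\[
H_{f,i}=\dG_i(\omega_i),\quad N_i=\dG_i(1),\quad H_f=\sum_iH_{f,i},\quad N=\sum_iN_i .
\]
Let $\cH_{\rm fin}$ be the space of vectors with a bounded number of particles, and let $\cD_0=\cH_{\rm fin}\cap\cD(H_f)$. This is a core for $H_f+\mu N$ for every $\mu\ge0$.

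For $\alpha\in\{+,-\}^n$ and $G\in L^2:=\fh^{\otimes n}$, let $T_\alpha(G)$ be the monomial \eqref{eq:monomial} with $b_i^\sharp=b_i^{\alpha_i}$. It maps $\cH_{\rm fin}$ to itself, and $G\mapsto T_\alpha(G)\psi$ is continuous on $L^2$ for each $\psi\in\cH_{\rm fin}$. The interaction is
\begin{equation}\label{eq:HI}
H_I=\sum_{\alpha\in\{+,-\}^n}T_\alpha(G_\alpha),\qquad G_{-\alpha}=(-1)^{n(n-1)/2}\,\overline{G_\alpha}.
\end{equation}
The constraint on the kernels makes $H=H_f+H_I$ symmetric on $\cD_0$. Up to a reordering of anticommuting factors, this is the model of \cite{AFG}.

\subsection{Results}\label{ss:results}

Let $\rh^j=-\partial_{k^j}^2+(k^j)^2$ be the harmonic oscillator in the $j$-th component of $k$. Put $A=\rh^1\rh^2\rh^3\ge1$, and let $A_i$ denote $A$ acting on the variable $\xi_i$. As in \cite{AFG}, we fix an index $i_0\in[n]$ on which no regularity is imposed, and measure the kernels with powers of
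\[
\rS=\prod_{i\ne i_0}A_i .
\]
We call an exponent $s\ge0$ \emph{admissible} if it satisfies the relevant line of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
(a) & $n\ge6$, arbitrary masses & $s\ge s_n:=\dfrac{3p-7}{6(2p-1)}$\\
(b) & $n\le5$, at most one massless field & $s\ge0$\\
(c) & $n\le5$, at least two massless fields, $m_{i_0}=0$ & $s>1/16$\\
(d) & $n\le5$, at least two massless fields, $m_{i_0}>0$ & $s>1/32$
\end{tabular}
\end{center}

\begin{theorem}[Self-adjointness]\label{th:sa}\leavevmode
\begin{enumerate}
\item[(i)] If $s$ is admissible and all $G_\alpha\in\cD(\rS^s)$, then $H_I$ is $H_f$-bounded with relative bound $0$. Hence $H$ is self-adjoint on $\cD(H_f)$, bounded below, and essentially self-adjoint on every core for $H_f$. For $n\le5$, the factors $A_i$ with $m_i>0$ may be omitted from $\rS$.
\item[(ii)] If $s$ is not admissible, there are kernels $G_\alpha\in\cD(\rS^s)$ such that, for every real $g\neq0$, the operator $H_f+gH_I$ on $\cD_0$ is unbounded below and has no self-adjoint extension with domain $\cD(H_f)$.
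\item[(iii)] If $n\le5$, then $H$ is essentially self-adjoint on $\cD_0$ for all kernels in $L^2$ and all masses.
\end{enumerate}
\end{theorem}

For $n\ge3$, \cite[Theorem 1.1]{AFG} requires an exponent larger than $\frac12-\frac1{n-1}$ in the massive variables and larger than $\frac12-\frac5{6(n-1)}$ in the massless ones. For $n=4$, the thresholds $\frac16$ and $\frac29$ thus become $0$ and at most $\frac1{16}$. For $n=6$, the thresholds $\frac3{10}$ and $\frac13$ both become $\frac1{15}$. As $n\to\infty$, the limit $\frac12$ becomes $\frac14$.

For $i\in[n]$ we set
\[
\rS_i=1\quad\text{if }n\le5,\qquad\qquad \rS_i=\prod_{j\ne i,i_0}A_j^{s_n}\quad\text{if }n\ge6 .
\]

\begin{theorem}[Existence of a ground state]\label{th:gs}
Assume that all $G_\alpha$ belong to $L^2$ if $n\le5$, and to $\cD(\rS^{s_n})$ if $n\ge6$. Assume also that
\begin{equation}\label{eq:IR}
|k_i|^{-1}\rS_iG_\alpha\in L^2\qquad\text{for all $\alpha$ and all $i$ with }m_i=0 .
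\end{equation}
Then $H$ is self-adjoint on $\cD(H_f)$ and bounded below, and $E=\inf\sigma(H)$ is an eigenvalue with an eigenvector in $\cD(N^{1/2})$.
\end{theorem}

There is no smallness assumption. In particular, at most five massive fields have a ground state for \emph{every} choice of square integrable kernels. For $n\ge6$ this is false, whatever the masses, even for kernels supported in a compact set away from zero momentum (Remark \ref{rk:six}). The two infrared hypotheses of \cite[Theorem 1.2]{AFG}, taken with $r=6/5$, imply \eqref{eq:IR} by the local Sobolev embedding $W^{1,6/5}\subset L^2$ in $\R^3$.

The next result shows that $|k_i|^{-1}$ in \eqref{eq:IR} cannot be replaced by any weight of smaller order.

\begin{theorem}[Optimality of the infrared condition]\label{th:IR}
Let $n\ge2$ and $m_1=0$. Let $\rho:(0,\infty)\to(0,\infty)$ be continuous, with $t\rho(t)\to0$ as $t\to0$. Then there are kernels $G_\alpha=g_\alpha\otimes f_2\otimes\dots\otimes f_n$ for which $H_I$ is bounded and $H$ has no ground state. Here the $f_i$ are smooth with compact support in $\{k\ne0\}$, and the $g_\alpha\in\fh$ have compact support and satisfy $\rho(|k|)g_\alpha\in\fh$.
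\end{theorem}

With $i_0=1$, these kernels satisfy every hypothesis of Theorem \ref{th:gs} except \eqref{eq:IR} for $i=1$. We do not determine whether, for $n\ge6$, the weight $\rS_i$ in the \emph{other} variables of \eqref{eq:IR} is the weakest possible.

\subsection{Applications to mathematical models of the weak interactions}\label{ss:weak}

Muon decay and $\beta$ decay involve four fermions, of which the neutrinos are treated as massless. After ultraviolet and spatial cut-offs, the kernels considered in \cite[Section 1.3]{AFG} satisfy
\[
|G_\alpha(\xi_1,\dots,\xi_4)|\le C\prod_{i=1}^4|k_i|^{\nu_i}\one_{|k_i|\le\Lambda},
\]
and the physical values are $\nu_i=0$. The ground state obtained in \cite{AFG} needs smooth cut-offs and $\nu_i\ge\frac12$ for the massless fields. Theorem \ref{th:gs} applies as soon as $\nu_i>-\frac32$ for the massive fields and $\nu_i>-\frac12$ for the massless ones, and it needs no smoothness. These models therefore have a ground state for the physical kernels, with smooth or sharp cut-offs, for all values of the Fermi constant.

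\section{Self-adjointness}\label{s:sa}

We first bound a monomial by weighted number operators, and then bound these by the free energy. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Number bounds}

Fix $\alpha$. For each $i$, fix a real orthonormal basis $(e_{i,a})_{a\in\N}$ of $\fh$ and numbers $D_i(a)\in[1,\infty]$. The value $\infty$ is allowed for at most one species $i$. Fix also exponents $\sigma_1,\dots,\sigma_p>0$. Regarding $D_i$ as a diagonal operator, with $\infty^{-\sigma}=0$, we define the commuting operators
\[
\cN_{i,j}=1+\dG_i\big(D_i^{-\sigma_j}\big).
\]
Let $J\subset[n]$ and $r=\lfloor|J|/2\rfloor$. For $a\in\N^J$, let $D_{(1)}\ge D_{(2)}\ge\cdots$ be the numbers $D_i(a_i)$, $i\in J$, in decreasing order. Set
\[
W_J(a)=\prod_{j=1}^rD_{(2j)}^{\sigma_j/2}<\infty,\qquad
M_J=\sum_{\substack{i_1,\dots,i_r\in J\\ \text{distinct}}}\cN_{i_1,1}\cdots\cN_{i_r,r},
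\]
with $W_J=M_J=1$ if $r=0$. Since $D_i\ge1$ and $\cN_{i,j}\ge1$,
\begin{equation}\label{eq:mono}
W_{J'}(a|_{J'})\le W_J(a)\quad\text{and}\quad M_{J'}\le M_J\qquad\text{for }J'\subset J .
\end{equation}
Finally, write $x_i(a)=b_i^{\alpha_i}(e_{i,a})$, and let $X_J(a)=\prod_{i\in J}x_i(a_i)$, with factors in increasing order of $i$. Put $T_J(G)=\sum_aG(a)X_J(a)$. If a kernel is identified with its coefficients in the product basis, then $T_{[n]}(G)=T_\alpha(G)$.

\begin{proposition}\label{pr:pair}
There is a constant $C_n$, depending only on $n$, such that for all $J\subset[n]$, all finitely supported $G$ and all $\psi\in\cH_{\rm fin}$,
\begin{equation}\label{eq:pair}
\|T_J(G)\psi\|\le C_n\|W_JG\|\,\|M_J^{1/2}\psi\| .
\end{equation}
By continuity, the bound extends to all $G$ with $\|W_JG\|<\infty$.
\end{proposition}

\begin{proof}
We use induction on $|J|$. The case $J=\emptyset$ is trivial.

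\emph{Odd $|J|$.} A product of two operators of one species commutes with the operators of all other species. Therefore
\begin{align*}
X_J(a')^*X_J(a)&=\prod_{i\in J}x_i(a_i')^*x_i(a_i),\\
X_J(a)X_J(a')^*&=\prod_{i\in J}x_i(a_i)x_i(a_i')^*=\prod_{i\in J}\big(\delta_{a_ia_i'}-x_i(a_i')^*x_i(a_i)\big).
\end{align*}
Expand the last product, use the first identity for the subsets of $J$, and sum against $G(a)\overline{G(a')}$. This gives
\[
T_J(G)T_J(G)^*=\sum_{K\subset J}(-1)^{|J|-|K|}\sum_{a_K\in\N^K}T_{J\setminus K}\big(G(a_K,\cdot)\big)^*\,T_{J\setminus K}\big(G(a_K,\cdot)\big).
\]
Since $|J|$ is odd, the term $K=\emptyset$ equals $-T_J(G)^*T_J(G)$. Hence
\[
\|T_J(G)\psi\|^2+\|T_J(G)^*\psi\|^2\le\sum_{\emptyset\ne K\subset J}\sum_{a_K}\big\|T_{J\setminus K}\big(G(a_K,\cdot)\big)\psi\big\|^2 .
\]
The induction hypothesis and \eqref{eq:mono} yield \eqref{eq:pair}.

\emph{Even $|J|=2r$.} Split $G$ into $2r$ pieces with disjoint supports, according to the first index at which $D_i(a_i)$ is minimal. It suffices to treat one piece, so we assume that the minimum is attained at a fixed $i$ on the support of $G$. Let $J'=J\setminus\{i\}$. For $c\in\N$, write $b_c=b_i(e_{i,c})$, $w_c=D_i(c)^{-\sigma_r}$, $G_c=G|_{a_i=c}$ and $T_c=T_{J'}(G_c)$. Only indices with $0<w_c\le1$ occur, and
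\[
\|W_JG\|^2=\sum_cw_c^{-1}\|W_{J'}G_c\|^2,\qquad \cN M_{J'}\le M_J,\qquad\text{where }\cN:=\cN_{i,r}.
\]
The operator $\cN$ commutes with $T_c$, and $M_{J'}$ commutes with $b_c$.

If $\alpha_i=-$, then $T_J(G)=\pm\sum_cT_cb_c$. By the induction hypothesis and the Cauchy--Schwarz inequality,
\[
\|T_J(G)\psi\|\le C\sum_c\|W_{J'}G_c\|\,\|b_cM_{J'}^{1/2}\psi\|\le C\|W_JG\|\,\|\cN^{1/2}M_{J'}^{1/2}\psi\| .
\]
If $\alpha_i=+$, then $T_J(G)=\pm\sum_cb_c^*T_c$. We have $\sum_cw_c\,b_c^*\cN^{-1}b_c\le1$. Indeed, this operator is diagonal in the occupation number basis. On a basis vector with $\cN=1+t$, its eigenvalue is a sum over occupied modes $c$ of $w_c/(1+t-w_c)\le w_c/t$. Hence, for every unit vector $\chi$,
\[
|\langle\chi,T_J(G)\psi\rangle|\le\sum_c\|\cN^{-1/2}b_c\chi\|\,\|T_c\cN^{1/2}\psi\|\le\Big(\sum_cw_c^{-1}\|T_c\cN^{1/2}\psi\|^2\Big)^{1/2}.
\]
The induction hypothesis again gives \eqref{eq:pair}.
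\end{proof}

The choice $D_i\equiv1$ gives the bound of Yang--Bell type
\begin{equation}\label{eq:Nbound}
\|T_\alpha(G)\psi\|\le C\|G\|\,\|(N+1)^{p/2}\psi\| .
\end{equation}

\subsection{Energy bounds}

\begin{lemma}\label{lm:LT}
Let $\frac18<\sigma<1$. As quadratic forms on $\cF(\fh)$,
\[
1+\dG(A^{-\sigma})\le C_\sigma\big(1+\dG(|k|)\big)^{\frac67(1-\sigma)} .
\]
\end{lemma}

\begin{proof}
Let $\frac12<\beta<1$. By Mehler's formula, the one-dimensional oscillator $\rh$ satisfies
\[
\rh^{-\beta}(x,x)=\frac1{\Gamma(\beta)}\int_0^\infty t^{\beta-1}\frac{e^{-x^2\tanh t}}{\sqrt{2\pi\sinh2t}}\,dt\le C|x|^{1-2\beta}.
\]
For $K>0$, let $\chi=\one_{|k|\le K}$. Integration over $[-K,K]^3$ gives $\tr(\chi A^{-\beta}\chi)\le CK^{6(1-\beta)}$. Let $P_l=\one(A\le2^l)$. Then
\[
P_l\le2\chi P_l\chi+2(1-\chi)P_l(1-\chi)\le2^{l\beta+1}\chi A^{-\beta}\chi+2|k|/K .
\]
The Pauli principle gives $\dG(B)\le\tr B$ for $B\ge0$, so
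\begin{equation}\label{eq:Pl}
\dG(P_l)\le C2^{l\beta}K^{6(1-\beta)}+2K^{-1}\dG(|k|).
\end{equation}
Decompose $\psi=\sum_{q\ge0}\psi_q$, where $\psi_q=\one\big(2^q\le1+\dG(|k|)<2^{q+1}\big)\psi$. Apply \eqref{eq:Pl} to $\psi_q$ with $K^{7-6\beta}=2^{q-l\beta}$. With $\tau=\beta/(7-6\beta)$, we obtain
\[
\|\dG(P_l)^{1/2}\psi_q\|^2\le C\,2^{l\tau}\,2^{\frac67q(1-\tau)}\|\psi_q\|^2 .
\]
As $\beta$ runs over $(\frac12,1)$, $\tau$ runs over $(\frac18,1)$. Take $\tau=\sigma\mp2\varepsilon$ with $\varepsilon>0$ small, according to the sign of $l-6q/7$. Then
\[
2^{-l\sigma/2}\|\dG(P_l)^{1/2}\psi_q\|\le C\,2^{-\varepsilon|l-6q/7|}\,2^{\frac37q(1-\sigma)}\|\psi_q\| .
\]
Since $A^{-\sigma}\le2\sum_{l\ge0}2^{-l\sigma}P_l$, Schur's test gives
\[
\langle\psi,\dG(A^{-\sigma})\psi\rangle\le2\sum_l\Big(\sum_q2^{-l\sigma/2}\|\dG(P_l)^{1/2}\psi_q\|\Big)^2\le C\sum_q2^{\frac67q(1-\sigma)}\|\psi_q\|^2 .\qedhere
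\]
\end{proof}

\subsection{Self-adjointness of $H$}\label{ss:sa}

Each term of $M_J$ is a product of operators acting on different tensor factors of $\cH$, so bounds on these operators can be multiplied. Suppose that
\begin{equation}\label{eq:gamma}
\cN_{i,j}\le C(1+H_{f,i})^{\gamma_j}\ \text{ for all }i,j,\qquad\text{with }\gamma_j\ge0\text{ and }\gamma_1+\dots+\gamma_p\le2 .
\end{equation}
Then $M_J\le C(1+H_f)^2$, and Proposition \ref{pr:pair} gives
\begin{equation}\label{eq:rel}
\|T_J(G)\psi\|\le C\|W_JG\|\,\|(H_f+1)\psi\|,\qquad\psi\in\cD_0 .
\end{equation}
Finitely supported coefficients define bounded operators and are dense for the norm $\|W_J\cdot\|$. So if $\|W_{[n]}G_\alpha\|<\infty$ for all $\alpha$, then $H_I$ extends to a symmetric operator on $\cD(H_f)$ with relative bound $0$, and the Kato--Rellich theorem applies. It remains to choose the weights.

\begin{proof}[Proof of Theorem \ref{th:sa}(i)]
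When we write $D_i=A$, the basis $(e_{i,a})$ consists of products of Hermite functions. When $D_i$ is constant, the basis is arbitrary.

\emph{Case} (a). As $\rS\ge1$, we may assume $s=s_n$, which lies in $[\frac1{15},\frac14)$. Take $D_{i_0}\equiv\infty$ and $D_i=A$ for $i\ne i_0$. Take $\sigma_1=2s$ and $\sigma_j=4s$ for $j\ge2$. All $\sigma_j$ lie in $(\frac18,1)$. Lemma \ref{lm:LT} gives \eqref{eq:gamma} with $\gamma_j=\frac67(1-\sigma_j)$, because
\[
\sum_{j=1}^p\gamma_j=\tfrac67\big(p-2s(2p-1)\big)=2 .
\]
Since $D_{(2j)}^{2s}\le D_{(2j-1)}^sD_{(2j)}^s$, we have $W_J\le\prod_{l\ge2}D_{(l)}^s\le\prod_{i\in J\setminus\{i_0\}}D_i^s$. Thus, for every $J\subset[n]$,
\begin{equation}\label{eq:rel6}
\|T_J(G)\psi\|\le C\Big\|\prod_{i\in J\setminus\{i_0\}}A_i^{s_n}\,G\Big\|\,\|(H_f+1)\psi\| .
\end{equation}

In the other cases $p\le2$, so it is enough to have $\gamma_j=1$. For a massive field we take $D_i\equiv1$, for which $\cN_{i,j}\le1+H_{f,i}/m_i$.

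\emph{Case} (b). Take $D_i\equiv\infty$ for the massless field, if there is one. Then $W_{[n]}=1$.

\emph{Case} (c). Take $D_{i_0}\equiv\infty$ and $D_i=A$ for the other massless fields. Take $\sigma_j=\sigma\in(\frac18,1)$ with $\sigma\le2s$. Lemma \ref{lm:LT} gives \eqref{eq:gamma}, and $W_{[n]}\le\prod_{i\ne i_0}D_i^{\sigma/2}$.

\emph{Case} (d). Take $D_i=A$ for all massless fields, and $\sigma_j=\sigma\in(\frac18,1)$ with $\sigma\le4s$. Then \eqref{eq:gamma} holds. Since $D_{(2j)}^2\le D_{(2j-1)}D_{(2j)}$, we have $W_{[n]}\le\prod_iD_i^{\sigma/4}$.
\end{proof}

A further choice of weights gives the first assertion of Theorem \ref{th:gs}.

\begin{lemma}\label{lm:IRsa}
Under the hypotheses of Theorem \ref{th:gs}, $H_I$ is $H_f$-bounded with relative bound $0$.
\end{lemma}

\begin{proof}
For $n\ge6$ this is Theorem \ref{th:sa}(i). Let $n\le5$ and $\sigma_j=1$. For massive fields take $D_i\equiv1$. For massless fields let $D_i$ be multiplication by $1$ on $\{|k|\ge1\}$ and by $2^l$ on $\{2^{-l}\le|k|<2^{1-l}\}$, $l\ge1$, with a basis adapted to these sets. Then $D_i^{-1}\le|k|$, so \eqref{eq:gamma} holds. Moreover $W_{[n]}\le D_{(1)}\le\sum_iD_i$, and $D_i\le2(1+|k_i|^{-1})$ for massless $i$. Hence $\|W_{[n]}G_\alpha\|<\infty$ by \eqref{eq:IR}.
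\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sa}(iii)]
We argue as in Carleman's criterion for Jacobi matrices. Suppose $H^*\psi=\pm\ri\psi$, and let $Q_r=\one(N\le r)$. Since $H_IQ_r$ is bounded and $Q_r$ commutes with $H_f$, we have $Q_r\psi\in\cD_0$. The interaction changes $N$ by at most $n$. So \eqref{eq:Nbound} with $p\le2$ gives, for $r\ge n$,
\[
\|Q_r\psi\|^2=|\im\langle\psi,HQ_r\psi\rangle|=|\im\langle(1-Q_r)\psi,H_IQ_r\psi\rangle|\le Cr\,\|(Q_{r+n}-Q_{r-n})\psi\|^2 .
\]
Hence $\sum_{r\ge n}r^{-1}\|Q_r\psi\|^2<\infty$, which forces $\psi=0$.
\end{proof}

\subsection{Optimality of the exponents}

For real $f\in\fh$, let $\phi_i(f)=b_i(f)+b_i^*(f)$. The test states below are variants of Yang's pairing states \cite{Ya}.

\begin{lemma}\label{lm:test}
Choose $r$ disjoint pairs of species, real orthonormal Schwartz functions $f_1,\dots,f_d$, a real normalized Schwartz function $f_0$, and numbers $\kappa_1,\dots,\kappa_d>0$. Let $F$ be the tensor product of $\sum_{a=1}^d\kappa_af_a\otimes f_a$ in each chosen pair of variables and of $f_0$ in each remaining variable. Then there are an interaction \eqref{eq:HI} with $G_\alpha=cF$, $|c|=1$, and a unit vector $\psi\in\cD_0$, such that
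\[
|\langle\psi,H_I\psi\rangle|=\Big(\sum_{a=1}^d\kappa_a\Big)^r,\qquad
\langle\psi,H_f\psi\rangle\le\sum_{i\text{ paired}}\sum_{a=1}^d\langle f_a,\omega_if_a\rangle+\sum_{i\text{ unpaired}}\langle f_0,\omega_if_0\rangle .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the product of the $\phi_i(f_0)$ over unpaired $i$, multiplied by a phase that makes it self-adjoint. The operators $Z$ and $\ri\phi_i(f_a)\phi_{i'}(f_a)$, for the chosen pairs $\{i,i'\}$, are commuting self-adjoint involutions. The operator
\[
H_I=Z\prod_{\{i,i'\}}\sum_{a=1}^d\kappa_a\,\ri\phi_i(f_a)\phi_{i'}(f_a)
\]
has the required form. Take a joint eigenvector of these involutions in the finite-dimensional Fock space built on the modes involved. Applying $\phi_i(f_a)$ to it gives another joint eigenvector, in which exactly one of the pair involutions has changed sign. So we can arrange that all pair involutions equal $+1$, which proves the first claim. The second follows from the Pauli principle.
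\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sa}(ii)]
Consider the real Banach space of families $G=(G_\alpha)$ as in \eqref{eq:HI}, with norm $\sum_\alpha\|\rS^sG_\alpha\|$. Each nonzero $\psi\in\cD_0$ defines a continuous linear functional
\[
\ell_\psi(G)=\frac{\langle\psi,H_I\psi\rangle}{\langle\psi,(H_f+1)\psi\rangle}.
\]
It suffices to prove that $\sup_\psi\|\ell_\psi\|=\infty$. Indeed, the uniform boundedness principle then gives $G$ with $\sup_\psi|\ell_\psi(G)|=\infty$. Conjugation by $(-1)^{N_1}$ fixes $H_f$ and changes the sign of $H_I$, so $H_f+gH_I$ is unbounded below for every $g\ne0$. A self-adjoint extension with domain $\cD(H_f)$ would make $H_I$ relatively bounded, by the closed graph theorem. It would then be relatively form bounded \cite[Theorem X.18]{RS}, contrary to the choice of $G$.

\emph{Case} (a). Apply Lemma \ref{lm:test} with $p$ pairs, one of which contains $i_0$, and with $\kappa_a=1$. Let the $f_a$ be the $d=L^3$ products of three Hermite functions of degree less than $L$, with a fixed spin. Their $A$-eigenvalues are at most $8d$, and $\langle f_a,\omega_if_a\rangle\le Cd^{1/6}$. Therefore
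\[
|\langle\psi,H_I\psi\rangle|=d^p,\qquad\langle\psi,(H_f+1)\psi\rangle\le Cd^{7/6},\qquad\|\rS^sF\|\le Cd^{p/2+(2p-1)s}.
\]
Thus $\|\ell_\psi\|\ge C^{-1}d^{(2p-1)(s_n-s)}$, which is unbounded if $s<s_n$.

\emph{Cases} (c) \emph{and} (d). Use a single pair of massless fields, containing $i_0$ in case (c). Let $t=1$ in case (c) and $t=2$ in case (d), so that $\rS$ acts on $t$ variables of the pair. It suffices to treat $s=1/(16t)$.

Fix $R\in\N$. For $L\in\N$, set $d=L^3$ and $K=1/(Rd)$. Divide $[K,2K]^3$ into $d$ cubes of side $K/L$, and put in each a normalized rescaled copy $f_a$ of one fixed smooth bump. The operator $A$ is a differential operator of order six and the supports are disjoint. So on the span of the $f_a$,
\[
\|Af\|\le C(L/K)^6\|f\|=CR^6d^8\|f\| .
\]
Let $F_L$ be the kernel of Lemma \ref{lm:test} with $\kappa_a=1/d$. Then $\|F_L\|=d^{-1/2}$ and
\[
\|\rS^sF_L\|\le\|\rS F_L\|^s\|F_L\|^{1-s}\le C(R^6d^8)^{1/16}d^{-1/2}=CR^{3/8}.
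\]
Since $\|F_L\|\to0$ as $L\to\infty$, we can choose $L_1<\dots<L_R$ successively so that the $R$ large cubes are disjoint and $|\langle\rS^{2s}F_{L_j},F_{L_l}\rangle|\le1/R$ for $j<l$. The sum $F=\sum_jF_{L_j}$ is again of the form in Lemma \ref{lm:test}, and $\|\rS^sF\|\le CR^{7/8}$. Each large cube contributes $1$ to $\sum\kappa_a$, and at most $CdK=C/R$ to the energy. So $|\langle\psi,H_I\psi\rangle|=R$ and $\langle\psi,H_f\psi\rangle\le C$. Hence $\|\ell_\psi\|\ge C^{-1}R^{1/8}$, which is unbounded.
\end{proof}

\begin{remark}\label{rk:six}
Let $n\ge6$, and repeat the argument of case (a) in the space of $L^2$ kernels supported where all $k_i\in[1,2]^3$, with $f_0,f_a$ supported in this cube. The energy is now at most $Cd$, so $\|\ell_\psi\|\ge C^{-1}d^{p/2-1}\to\infty$. Hence $H$ is unbounded below for some kernels in this space.
\end{remark}

\begin{remark}\label{rk:cubic}
The arXiv version of \cite{AGG} states, for a model of muon decay, self-adjointness for all $L^2$ kernels and the existence of a ground state at small coupling under a condition similar to \eqref{eq:IR}. The proofs use the assertion, in its Section 2, that a cubic monomial is bounded by the $L^2$ norm of its kernel. This does not hold in general, and we do not use it. For example, $b_3(f_0)\sum_{a\le d}b_2(f_a)b_1(f_a)$ has a kernel of norm $d^{1/2}$. Its operator norm is at least $d/2$, since the sum acts as the total lowering operator of $d$ spins $1/2$.
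\end{remark}

\section{Existence of a ground state}\label{s:gs}

In Sections \ref{ss:loc}--\ref{ss:proofgs} we assume the hypotheses of Theorem \ref{th:gs}. They imply that $\omega_i^{-1}\rS_iG_\alpha\in L^2$ for every $i$, massive or not. For $\mu>0$, let
\[
H_\mu=H+\mu N,\qquad E_\mu=\inf\sigma(H_\mu).
\]
By Lemma \ref{lm:IRsa}, $H_\mu$ is self-adjoint on $\cD(H_f)\cap\cD(N)$, with core $\cD_0$, and
\begin{equation}\label{eq:unif}
\|(H_f+\mu N)\psi\|\le C\big(\|H_\mu\psi\|+\|\psi\|\big)
\end{equation}
with $C$ independent of $\mu$. We have $E\le E_\mu\le\langle\Omega,H_\mu\Omega\rangle=0$. Moreover $E_\mu\to E$ as $\mu\to0$, because $\cD_0\subset\cD(N)$ is a core for $H$.

\subsection{Localization in finitely many modes}\label{ss:loc}

Set $\mathcal Q(\psi)=\langle\psi,N\psi\rangle+\|(H_f+1)\psi\|^2$.

\begin{lemma}\label{lm:form}
If $\alpha_i=+$, $F\in\cD(\rS_i)$ and $\psi\in\cD_0$, then $|\langle\psi,T_\alpha(F)\psi\rangle|\le C\|\rS_iF\|\,\mathcal Q(\psi)$.
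\end{lemma}

\begin{proof}
Let $n\le5$. The monomial shifts $N$ by a fixed integer. Applying \eqref{eq:Nbound} in each sector of $N$ gives the bound $C\|F\|\langle\psi,(N+1)\psi\rangle$.

Let $n\ge6$ and $J=[n]\setminus\{i\}$. Write $T_\alpha(F)=\pm\sum_cb_i^*(e_{i,c})T_J(F_c)$, where $F_c=F|_{a_i=c}$. By \eqref{eq:rel6},
\[
|\langle\psi,T_\alpha(F)\psi\rangle|\le\sum_c\|b_i(e_{i,c})\psi\|\,\|T_J(F_c)\psi\|\le C\|N^{1/2}\psi\|\,\|\rS_iF\|\,\|(H_f+1)\psi\| .\qedhere
\]
\end{proof}

The next estimate expresses that removing a particle cannot bring the energy below $E_\mu$.

\begin{proposition}\label{pr:loc}
For every $\eta>0$, there are orthogonal projections $\pi_1,\dots,\pi_n$ of finite rank on $\fh$, independent of $\mu$, such that $N^\perp=\sum_i\dG_i(1-\pi_i)$ satisfies
\begin{equation}\label{eq:loc}
\langle\psi,N^\perp\psi\rangle\le\eta\,\mathcal Q(\psi)+n\mu^{-1}\|N\psi\|\,\|(H_\mu-E_\mu)\psi\|
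\end{equation}
for all $\mu>0$ and all $\psi\in\cD(H_\mu)$.
\end{proposition}

\begin{proof}
Both sides are continuous in the graph norm of $H_f+N$, so we may assume $\psi\in\cD_0$. Fix $i$, and let $\theta=\eta/(2n)$. Let $\tilde\omega$ be the step function equal to $(1+\theta)^l$ where $(1+\theta)^l\le\omega_i<(1+\theta)^{l+1}$, $l\in\mathbb Z$. Choose a real orthonormal basis $(f_a)$ of $\fh$ with $\tilde\omega f_a=\tilde\omega_af_a$. Write $b_a=b_i(f_a)$, and let $P_a$ be the projection onto $f_a$ in the variable $\xi_i$.

The CAR give, on $\cD_0$,
\[
b_a^*b_aH_\mu=b_a^*\widetilde H_\mu b_a+b_a^*\,b_i\big((\omega_i+\mu)f_a\big)+\sum_{\alpha:\,\alpha_i=+}T_\alpha(P_aG_\alpha),
\]
where $\widetilde H_\mu=H_f+\mu N+(-1)^nH_I$. As observed in \cite{AFG}, $\widetilde H_\mu=(-1)^NH_\mu(-1)^N$, and so $\widetilde H_\mu\ge E_\mu$ for both parities of $n$. It follows that
\[
\re\big\langle b_a\psi,b_i\big((\omega_i+\mu)f_a\big)\psi\big\rangle\le\re\langle b_a^*b_a\psi,(H_\mu-E_\mu)\psi\rangle-\re\sum_{\alpha:\,\alpha_i=+}\langle\psi,T_\alpha(P_aG_\alpha)\psi\rangle .
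\]
Divide by $\tilde\omega_a+\mu$ and sum over $d<a\le d'$.

On the left, $(\omega_i+\mu)f_a/(\tilde\omega_a+\mu)=(1+u)f_a$, where $u=(\omega_i-\tilde\omega)/(\tilde\omega+\mu)$ takes values in $[0,\theta]$. Since $\sum_a\|b_i(uf_a)\psi\|^2\le\theta^2\langle\psi,N\psi\rangle$, the left side is at least
\[
\sum_{d<a\le d'}\|b_a\psi\|^2-\theta\langle\psi,N\psi\rangle .
\]
The first term on the right is at most $\mu^{-1}\|N\psi\|\,\|(H_\mu-E_\mu)\psi\|$. The operator $\rS_i$ does not act on $\xi_i$, so Lemma \ref{lm:form} bounds the second term by
\[
C\,\mathcal Q(\psi)\sum_\alpha\Big(\sum_{a>d}\|P_a\tilde\omega^{-1}\rS_iG_\alpha\|^2\Big)^{1/2}.
\]
Now $\tilde\omega^{-1}\rS_iG_\alpha\in L^2$. We can therefore choose $d$, independently of $\mu$ and $\psi$, so that this expression is at most $\theta\mathcal Q(\psi)$. Let $\pi_i$ project onto the span of the $f_a$ with $a\le d$. Letting $d'\to\infty$ and summing over $i$ gives \eqref{eq:loc}.
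\end{proof}

Let $d_\eta=\sum_i\operatorname{rank}\pi_i$, and let $\Pi_\eta$ be the projection onto the Fock space over $\bigoplus_i\operatorname{Ran}\pi_i$. By the Pauli principle, $\Pi_\eta$ has finite rank and
\begin{equation}\label{eq:Pauli}
N\le N^\perp+d_\eta,\qquad1-\Pi_\eta\le N^\perp .
\end{equation}

\subsection{Models with an artificial mass}

\begin{proposition}\label{pr:massive}
For every $\mu>0$, $H_\mu$ has a normalized ground state $\Phi_\mu$.
\end{proposition}

\begin{proof}
Take unit vectors $\psi_l$ with $(H_\mu-E_\mu)\psi_l\to0$. By \eqref{eq:unif}, the sequences $\|N\psi_l\|$ and $\mathcal Q(\psi_l)$ are bounded. So \eqref{eq:loc} and \eqref{eq:Pauli} give $\limsup_l\|(1-\Pi_\eta)\psi_l\|^2\le C\eta$ for every $\eta>0$, with $C$ independent of $\eta$. Hence $(\psi_l)$ has a subsequence that converges in norm. Its limit is a ground state, since $H_\mu$ is closed.
\end{proof}

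\subsection{Proof of Theorem \ref{th:gs}}\label{ss:proofgs}

Self-adjointness and semiboundedness follow from Lemma \ref{lm:IRsa}. By \eqref{eq:unif}, $\|(H_f+1)\Phi_\mu\|\le C$ uniformly in $\mu$. The last term of \eqref{eq:loc} vanishes for $\psi=\Phi_\mu$. Taking $\eta=\frac12$ and using \eqref{eq:Pauli}, we get
\[
\langle\Phi_\mu,N\Phi_\mu\rangle\le d_{1/2}+\tfrac12\langle\Phi_\mu,N\Phi_\mu\rangle+C .
\]
Thus $\mathcal Q(\Phi_\mu)\le C$ uniformly in $\mu$. A second use of \eqref{eq:loc} gives $\|(1-\Pi_\eta)\Phi_\mu\|^2\le C\eta$ for all $\eta,\mu>0$. The family $(\Phi_\mu)$ is therefore relatively compact, and it converges in norm to a unit vector $\Phi$ along some sequence $\mu\to0$. Since
\[
\|(H-E)^{1/2}\Phi_\mu\|^2\le E_\mu-E\to0,
\]
we have $H\Phi=E\Phi$. The uniform bound on $\langle\Phi_\mu,N\Phi_\mu\rangle$ gives $\Phi\in\cD(N^{1/2})$. \qed

\subsection{Proof of Theorem \ref{th:IR}}

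We couple the first field on a sequence of thin shells that accumulate at $k=0$. A coupling constant is tuned so that the system stays at a level crossing. Every shell is then occupied with a probability bounded below, which is impossible for a vector in Fock space.

\emph{Step 1: Setting.} Let $M=1+\max_im_i$. For a small $\theta_0>0$, let $f_i$ be real, smooth, normalized and supported in the shell $\{M\le\omega_i\le(1+\theta_0)M\}$. Put $Y=b_2(f_2)\cdots b_n(f_n)$. We shall choose disjoint shells $\Sigma_j=\{\sigma_j\le|k|\le(1+\theta_j)\sigma_j\}$ in $\{|k|<M\}$, real normalized functions $g_j$ supported in $\Sigma_j$, and numbers $\kappa_j>0$, for $j\ge1$.

Let $\cH_r$ be the Fock space built on the $n$ initial shells and, for the first species, on $\Sigma_1,\dots,\Sigma_r$. On $\cH_r$, define the self-adjoint operators
\begin{gather}
H_r(\lambda)=H_f+\lambda M\big(b_1^*(f_1)Y+Y^*b_1(f_1)\big)+\ri^{n-1}\sum_{j=1}^r\kappa_j\,\phi_1(g_j)(Y+Y^*),\label{eq:Hr}\\
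\Theta_r=(-1)^{N_1+N_2},\qquad Z_r=\ri^{n-1}(-1)^N(Y+Y^*).\notag
\end{gather}
The involution $\Theta_r$ commutes with $H_r(\lambda)$ and anticommutes with $Z_r$, and $\|Z_r\|\le2$. We construct nested compact intervals $I_r$ and numbers $\gamma_r>0$ with the following properties.
\begin{enumerate}
\item[(P1)] For $\lambda\in I_r$, $H_r(\lambda)$ has normalized eigenvectors $\Phi_\pm$, with eigenvalues $e_\pm$ and $\Theta_r\Phi_\pm=\pm\Phi_\pm$. On their orthogonal complement, $H_r(\lambda)\ge\max(e_+,e_-)+\gamma_r$.
\item[(P2)] $e_--e_+$ has strictly opposite signs at the two endpoints of $I_r$.
\item[(P3)] $y=\langle\Phi_-,Z_r\Phi_+\rangle\ne0$ on $I_r$.
\item[(P4)] If $r\ge1$, then $\|\chi_r\Psi\|\ge\frac13\|\Psi\|$ on $\operatorname{span}(\Phi_+,\Phi_-)$. Here $\chi_r$ is the projection onto the states with at least one particle of the first species in $\Sigma_r$.
\end{enumerate}
By (P1), $e_\pm$ and $|y|$ are continuous functions of $\lambda$.

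\emph{Step 2: The case $r=0$.} First replace $H_f$ by $MN$. The modes orthogonal to the $f_i$ decouple and have energy $M$. Among the occupation states of the modes $f_i$, the interaction couples only $b_1^*(f_1)\Omega$ and $Y^*\Omega$. Both have $\Theta_0=-1$, and on their span the Hamiltonian is
\[
M\begin{pmatrix}1&\lambda\\ \lambda&n-1\end{pmatrix}.
\]
The lower eigenvalue of this matrix changes sign at $\lambda=\sqrt{n-1}$. At that value, the rest of the spectrum consists of the eigenvalue $0$ of $\Phi_+=\Omega$ and of points in $[M,\infty)$. The lower eigenvector has a nonzero component along $Z_0\Omega$, which is a multiple of $Y^*\Omega$. So (P1)--(P3) hold on a small interval $I_0$ around $\sqrt{n-1}$. They persist for $H_f$ when $\theta_0$ is small, because $0\le H_f-MN\le\theta_0MN$ and these operators commute.

\emph{Step 3: From $r$ to $r+1$.} Write $\sigma=\sigma_{r+1}$ and $\theta=\theta_{r+1}\le1$. Put $L=1/\min_{I_r}|y|$ and $\kappa_{r+1}=L\sigma$. Identify $\cH_{r+1}=\cH_r\otimes\cF'$, where $\cF'$ is the Fock space of the new shell. Let $N'$ be its number operator, and let $\phi'=b(g_{r+1})+b^*(g_{r+1})$ act on $\cF'$. Then $\phi_1(g_{r+1})=(-1)^N\otimes\phi'$, so
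\begin{gather*}
H_{r+1}=H_r\otimes1+1\otimes\dG(|k|)+L\sigma\,Z_r\otimes\phi',\\
\Theta_{r+1}=\Theta_r\otimes(-1)^{N'},\qquad Z_{r+1}=Z_r\otimes(-1)^{N'}.
\end{gather*}
For small $\sigma$, (P2) provides an interval $I_{r+1}\subset I_r$ on which $\delta=(e_--e_+)/\sigma$ lies in $[-\frac12,\frac12]$, with the values $\frac12$ and $-\frac12$ at the two endpoints.

Let $P$ project onto $\operatorname{span}(\Phi_+,\Phi_-)\otimes\cF'$, and consider $\sigma^{-1}(H_{r+1}-e_+)$. Its uncoupled part commutes with $P$ and is at least $\gamma_r/\sigma$ on $\operatorname{Ran}(1-P)$. Its coupling term has norm at most $2L$, and $N'\le\dG(|k|/\sigma)\le(1+\theta)N'$. The second resolvent identity therefore gives, uniformly on $I_{r+1}$,
\begin{equation}\label{eq:eff}
\big\|\big(\sigma^{-1}(H_{r+1}-e_+)-\ri\big)^{-1}-(H_{\rm eff}-\ri)^{-1}P\big\|=O(\sigma+\theta),
\end{equation}
where $H_{\rm eff}=\operatorname{diag}(0,\delta)\otimes1+1\otimes N'+L\,P(Z_r\otimes\phi')P$ acts on $\operatorname{Ran}P$. Both operators are bounded below uniformly and commute with $\Theta_{r+1}$.

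Choose the phases so that $y>0$, and let $v=Ly\in[1,2L]$. In $H_{\rm eff}$, the modes orthogonal to $g_{r+1}$ decouple and have energy $1$. Let $|0\rangle$ and $|1\rangle$ be the occupation states of $g_{r+1}$. In the bases $(\Phi_\pm\otimes|0\rangle,\Phi_\mp\otimes|1\rangle)$ of the sectors $\Theta_{r+1}=\pm1$, the remaining part of $H_{\rm eff}$ is, respectively,
\[
\begin{pmatrix}0&v\\ v&1+\delta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\delta&v\\ v&1\end{pmatrix}.
\]
The lower eigenvalues and the corresponding eigenvectors are
\[
\epsilon_\pm=\frac{1+\delta}2-\sqrt{\frac{(1\pm\delta)^2}4+v^2},\qquad
\Psi_\pm=\cos\vartheta_\pm\,\Phi_\pm\otimes|0\rangle-\sin\vartheta_\pm\,\Phi_\mp\otimes|1\rangle ,
\]
where $\tan2\vartheta_\pm=2v/(1\pm\delta)>1$, so that $\frac\pi8<\vartheta_\pm<\frac\pi4$. We read off the following facts.
\begin{itemize}
\item $\epsilon_--\epsilon_+$ has the sign of $\delta$, and its modulus is at most $\frac12$.
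\item The rest of the spectrum of $H_{\rm eff}$ lies in $[\max(\epsilon_+,\epsilon_-)+\frac12,\infty)$.
\item $\langle\Psi_-,Z_{r+1}\Psi_+\rangle=y\cos(\vartheta_++\vartheta_-)>0$.
\item $\|\chi_{r+1}\Psi\|\ge\sin(\pi/8)\|\Psi\|$ on $\operatorname{span}(\Psi_+,\Psi_-)$, and $\sin(\pi/8)>\frac13$.
\end{itemize}
The parameters $(\delta,v)$ range over a compact set independent of $\sigma$ and $\theta$, so the strict inequalities needed for (P1)--(P4) hold with uniform margins. By \eqref{eq:eff}, these properties hold for $H_{r+1}$, with $\gamma_{r+1}=\sigma/4$, once $\sigma$ and $\theta$ are small enough. Since $t\rho(t)\to0$, we may also require that
\begin{equation}\label{eq:kappa}
\kappa_{r+1}\le2^{-r-1}\min(1,\gamma_0,\dots,\gamma_r),\qquad\kappa_{r+1}\sup_{[\sigma,2\sigma]}\rho\le2^{-r-1}.
\end{equation}

\emph{Step 4: Conclusion.} Take $\lambda\in\bigcap_rI_r$, and define $H$ on $\cH$ by \eqref{eq:Hr} with $r=\infty$. By \eqref{eq:kappa}, $H_I$ is bounded and its kernels have the form stated in the theorem. Write $\cH=\cH_r\otimes\cF''$, and let $H_f''\ge0$ be the free energy on $\cF''$. Then
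\[
H=H_r(\lambda)\otimes1+1\otimes H_f''+V_r,\qquad\|V_r\|\le2^{1-r}\gamma_r .
\]
Let $e=\min(e_+,e_-)$, and let $\Pi_r$ project onto $\operatorname{span}(\Phi_+,\Phi_-)\otimes\cF''$. By (P1),
\[
E\le e+\|V_r\|,\qquad H\ge e+\gamma_r(1-\Pi_r)-\|V_r\| .
\]
A normalized ground state $\Phi$ of $H$ would therefore satisfy $\|(1-\Pi_r)\Phi\|^2\le2^{2-r}$. By (P4), this gives $\liminf_r\|\chi_r\Phi\|\ge\frac13$. But the shells are disjoint, so $\sum_r\chi_r\le N$, and hence $\chi_r\to0$ strongly. This contradiction shows that $H$ has no ground state. \qed

\end{document}
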